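\documentclass[a4paper,10pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\dr}{\mathrm{d}r}
\newcommand{\gm}{\boldsymbol{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\essosc}{\operatornamewithlimits{ess\,osc}}

\title[H\"older regularity for a doubly singular equation]
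{A short proof of the H\"older regularity of signed solutions
to a doubly singular equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Liao and Sch\"atzler
that bounded weak solutions of arbitrary sign to parabolic equations modeled on
\[
\partial_t\big(|u|^{q-1}u\big)-\Delta_p u=0,\qquad 1<p<2,\quad 0<p-1<q,
\]
are locally H\"older continuous. The proof rests on one logarithmic energy
estimate, which telescopes when the truncation level is lowered as time
advances. It treats solutions near zero and away from zero at once, and it
assumes nothing from the regularity theory of the parabolic $p$-Laplacian.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Main Results}

Let $E\subset\rr^N$ be open, let $T>0$ and put $E_T:=E\times(0,T]$.
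This note concerns the doubly nonlinear equation
\begin{equation}\label{Eq:pde}
\partial_t\big(|u|^{q-1}u\big)-\dvg\mathbf{A}(x,t,u,Du)=0
\quad\text{weakly in }E_T
\end{equation}
in the doubly singular range $1<p<2$, $0<p-1<q$. The Carath\'eodory field
$\mathbf{A}\colon E_T\times\rr^{N+1}\to\rr^N$ satisfies
\begin{equation}\label{Eq:structure}
\mathbf{A}(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,
\qquad
|\mathbf{A}(x,t,u,\xi)|\le C_1|\xi|^{p-1}
\end{equation}
for a.e.\ $(x,t)\in E_T$ and all $(u,\xi)\in\rr^{N+1}$, where $C_o,C_1>0$.
The model is $\mathbf{A}=|Du|^{p-2}Du$. We call $\{p,q,N,C_o,C_1\}$ the
\emph{data}. The letter $\gm$ stands for positive constants that depend on the
data alone, and its value may differ between occurrences.

For a bounded function $u\not\equiv0$ write $M:=\|u\|_{\infty,E_T}$. With the
parabolic boundary $\Gamma:=\partial E_T\setminus(\overline E\times\{T\})$ and
a compact set $\mathcal K\subset E_T$ we associate
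\[
\dist(\mathcal K;\Gamma):=\inf_{(x,t)\in\mathcal K,\ (y,s)\in\Gamma}
\Big\{|x-y|+M^{\frac{p-q-1}{p}}|t-s|^{\frac1p}\Big\}.
\]
Weak solutions are defined in Section~\ref{S:notion}. Our aim is a new proof
of the following result of Liao and Sch\"atzler \cite[Theorem~1.1]{LS}.

\begin{theorem}\label{Thm:main}
Let $1<p<2$ and $q>p-1$. Every bounded, local, weak solution $u$ to
\eqref{Eq:pde}--\eqref{Eq:structure} has a locally H\"older continuous
representative in $E_T$. There are $\gm>1$ and $\beta\in(0,1)$, depending only
on the data, such that
\[
|u(x_1,t_1)-u(x_2,t_2)|\le\gm M
\left(\frac{|x_1-x_2|+M^{\frac{p-q-1}{p}}|t_1-t_2|^{\frac1p}}
{\dist(\mathcal K;\Gamma)}\right)^{\beta}
\]
whenever $\mathcal K\subset E_T$ is compact and
$(x_1,t_1),(x_2,t_2)\in\mathcal K$.
\end{theorem}

\begin{remark}
Locally bounded solutions are covered by passing to subcylinders. The choice
$q=1$ gives the theorem of Chen and DiBenedetto \cite{CD} on the singular
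$p$-Laplacian, which is thus reproved along the way.
\end{remark}

\begin{remark}
The restrictions on $p$ and $q$ enter through the single inequality
\begin{equation}\label{Eq:sigma}
\sigma:=m+1-p>0,\qquad\text{where}\quad m:=\min\{1,q\}.
\end{equation}
Our constants are not stable as $\sigma\downarrow0$, and we make no claim about
the borderline cases $p=2$ and $q=p-1$.
\end{remark}

\subsection{Novelty and Significance}
H\"older continuity of signed solutions to \eqref{Eq:pde} was proved for
$q=p-1$ in \cite{BDL}, for $p>2$ and $q<p-1$ in \cite{BDLS}, and for the
present range in \cite{LS}. The mixed ranges were settled recently in
\cite{Sk,CHKL}, and they contain exponents for which bounded solutions can be
discontinuous. For non-negative solutions of doubly singular equations, see
\cite{VV,CV}.

These proofs distinguish between cylinders where $u$ comes close to zero,
relative to its oscillation, and cylinders where it does not; see the account in
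\cite[Section~1.3]{CHKL}. Away from zero, \cite{LS} invokes the H\"older
estimate of \cite{CD}. Near zero, it runs through further measure alternatives
on a subdivided cylinder and invokes the expansion of positivity for the
singular $p$-Laplacian \cite{CD,DGV10,DGV}. The short proofs of Ciani and
Vespri \cite{CV}, for $q=1$ and for non-negative solutions in a supercritical
range, take the expansion of positivity and an integral Harnack inequality as
given.

The proof below uses none of these results. Its only external ingredients are
the Poincar\'e and Sobolev inequalities, and it has a single small parameter to
choose. Two observations account for this.

First, we normalize the nonlinearity together with the solution. Every rescaled
equation then has the form $\partial_tb(v)=\dvg\mathbf a$ with $0<v<1$, where
$b$ belongs to a fixed class that is invariant under $v\mapsto1-v$. The position
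of zero relative to the values of $u$ plays no further role.

Second, the expansion of positivity is replaced by a pigeonhole argument. To
each level $k$ belongs an intrinsic time $\theta(k)$, which tends to zero with
$k$. De Giorgi's iteration requires $\{v<k\}$ to have small density in the last
$\theta(k)$ units of time, and an estimate averaged over a fixed cylinder does
not see such a thin layer. We therefore apply the energy estimate with level
$\eps^j$ on the time interval $(-\theta(\eps^{j+1}),-\theta(\eps^{j+2}))$. Once
divided by $\theta(k)$, the term coming from the time derivative is bounded and
\emph{monotone in $k$}. Hence these estimates telescope, and one of boundedly
many intervals carries little energy (Lemma~\ref{Lm:level}). That interval
provides the required density bound.

Several ingredients are borrowed. The test function $v^{1-p}$ goes back to Moser
and Trudinger \cite{Mo,Tr}. The closest precursor of our argument is \cite{CD},
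see also \cite[Chapter~IV]{DB}, where a logarithmic estimate is used along a
geometric sequence of levels. There it is combined with a weighted Poincar\'e
inequality and with a dichotomy on the sign of a time derivative, in order to
shrink a measure step by step on all time slices. Levels that decrease towards
the top of the cylinder are a discrete counterpart of the exponential change of
variables of DiBenedetto, Gianazza and Vespri \cite{DGV10,DGV}. Choosing between
$v$ and $1-v$ at the final time, and carrying that information backwards, is the
scheme of \cite{CV}; here a direct bound on the flux suffices for it. The
treatment of the time derivative by convexity follows Alt and Luckhaus
\cite{AL}, and Lemma~\ref{Lm:DG} is De Giorgi's classical iteration. What we
believe to be new is the telescoping argument, and its use uniformly over the
class of normalized nonlinearities.

\subsection{Notion of Solution}\label{S:notion}
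We use the definition of \cite{LS}. A local, weak solution to
\eqref{Eq:pde}--\eqref{Eq:structure} is a function
\[
u\in C\big(0,T;L^{q+1}_{\loc}(E)\big)\cap
L^p_{\loc}\big(0,T;W^{1,p}_{\loc}(E)\big)
\]
such that
\begin{equation}\label{Eq:weak}
\int_K|u|^{q-1}u\,\varphi\,\dx\bigg|_{t_1}^{t_2}
+\int_{t_1}^{t_2}\!\!\int_K\big[-|u|^{q-1}u\,\partial_t\varphi
+\mathbf{A}(x,t,u,Du)\cdot D\varphi\big]\,\dx\dt=0
\end{equation}
for all compact $K\subset E$, all $[t_1,t_2]\subset(0,T]$ and all non-negative
\[
\varphi\in W^{1,q+1}_{\loc}\big(0,T;L^{q+1}(K)\big)\cap
L^p_{\loc}\big(0,T;W^{1,p}_o(K)\big).
\]
The regularity in time is understood on compact subintervals of $(0,T]$. If it
is required only inside $(0,T)$, the estimates below hold uniformly for $t<T$
and extend to $t=T$ by continuity. We shall need \eqref{Eq:weak} only for
bounded $\varphi$ that do not depend on $t$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
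\section{Energy Estimates}

We write $B_\varrho(x_o)$ for open balls, omit the center when it is the origin,
and set $\mathcal Q:=B_3\times(-1,0]$. All intervals are bounded and have
positive length. Let $\boldsymbol{s}^q:=|s|^{q-1}s$, and let $\ell(I)$ be the
length of the image of an interval $I$ under $s\mapsto\boldsymbol{s}^q$. The
next lemma isolates the property of this map on which the proof depends.

\begin{lemma}\label{Lm:algebra}
There is $\Lambda=\Lambda(q)\ge1$ such that, for all intervals $J\subset I$,
\[
\frac1\Lambda\Big(\frac{|J|}{|I|}\Big)^{q+1}\le\frac{\ell(J)}{\ell(I)}
\le\Lambda\Big(\frac{|J|}{|I|}\Big)^{m}.
\]
\end{lemma}

\begin{proof}
Put $S_I:=\sup_{s\in I}|s|$. The quotient $(1-\boldsymbol{s}^q)/(1-s)$ extends
to a positive continuous function on $[-1,1]$. By homogeneity and symmetry,
$\ell(I)$ is therefore comparable to $|I|S_I^{q-1}$, with constants depending on
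$q$. Let $r:=|J|/|I|$. From $|J|\le2S_J$ we get
$S_J\le S_I\le S_J+|I|\le3S_J/r$. Thus $\ell(J)/\ell(I)$ lies between $r$ and
$r^q$, up to such constants.
\end{proof}

The following class contains all the rescalings of $u$ that will occur.

\begin{definition}\label{Def:normalized}
A pair $(v,b)$ is a \emph{normalized solution} if the following hold.
\begin{itemize}
\item[(i)] The function $b$ is an increasing homeomorphism of $[0,1]$, and
\begin{equation}\label{Eq:b}
\frac1\Lambda\Big(\frac{|J|}{|I|}\Big)^{q+1}\le\frac{|b(J)|}{|b(I)|}
\le\Lambda\Big(\frac{|J|}{|I|}\Big)^{m}
\quad\text{for all intervals }J\subset I\subset[0,1].
\end{equation}
\item[(ii)] The function $v\in C([-1,0];L^1(B_3))\cap L^p(-1,0;W^{1,p}(B_3))$
has its values in a compact subset of $(0,1)$, almost everywhere.
\item[(iii)] There is a measurable field $\mathbf a$ on $\mathcal Q$ with
$\mathbf a\cdot Dv\ge C_o|Dv|^p$ and $|\mathbf a|\le C_1|Dv|^{p-1}$ a.e.,
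such that
\begin{equation}\label{Eq:normalized}
\int_{B_3}b(v)\varphi\,\dx\bigg|_{t_1}^{t_2}
+\int_{t_1}^{t_2}\!\!\int_{B_3}\mathbf a\cdot D\varphi\,\dx\dt=0
\end{equation}
for $-1\le t_1<t_2\le0$ and all bounded, non-negative
$\varphi\in W^{1,p}_o(B_3)$.
\end{itemize}
\end{definition}

If $(v,b)$ is a normalized solution, then so is its \emph{reflection}
$\widetilde v:=1-v$, $\widetilde b(s):=1-b(1-s)$, with the field $-\mathbf a$.
Note that $\widetilde b(\widetilde v)=1-b(v)$.

For the rest of this section and in Section~\ref{S:tools} we fix a normalized
solution. For $k\in(0,1]$ and $s\in[0,1]$ define
\[
G_k(s):=\int_0^k\big(b(r)-b(s)\big)_+\frac{\dr}{r^p},\qquad
\theta(k):=G_k(0),\qquad
g_k(s):=\frac{G_k(s)}{\theta(k)}.
\]
The increasing function $\theta$ is the intrinsic time scale, and $g_k$ serves as
a substitute for the characteristic function of $[0,k)$.

\begin{lemma}\label{Lm:g}
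Let $k,\eps\in(0,1]$ and $s\in[0,1]$. Then $\gm^{-1}\le\theta(1)\le\gm$, and
\begin{gather}
\Lambda^{-1}\eps^{q+1}\theta(k)\le\theta(\eps k)\le\Lambda\eps^\sigma\theta(k),
\label{Eq:theta}\\
\gm^{-1}\big(1-\tfrac sk\big)_+^{q+2}\le g_k(s)\le\chi_{\{s<k\}},
\label{Eq:g-bounds}\\
g_{\eps k}(s)\le g_k(s).\label{Eq:monotone}
\end{gather}
\end{lemma}

\begin{proof}
Apply \eqref{Eq:b} with $I=(0,k)$, first to $J=(0,r)$ and then to $J=(s,r)$.
Integrating in $r$ and using \eqref{Eq:sigma}, we find
\[
\theta(k)\le\frac\Lambda\sigma\,k^{1-p}b(k),\qquad
G_k(s)\ge\frac{k^{1-p}b(k)}{\Lambda(q+2)}\Big(1-\frac sk\Big)_+^{q+2}.
\]
This gives the bounds on $\theta(1)$ and the lower bound in
\eqref{Eq:g-bounds}; the upper bound is clear. Next,
$\theta(\eps k)=\eps^{1-p}\int_0^kb(\eps r)r^{-p}\,\dr$, while
$\Lambda^{-1}\eps^{q+1}\le b(\eps r)/b(r)\le\Lambda\eps^m$ by \eqref{Eq:b}.
This gives \eqref{Eq:theta}. Finally, $g_k(s)$ is the mean value over $(0,k)$ of
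the non-decreasing function $r\mapsto(1-b(s)/b(r))_+$ with respect to the
measure $b(r)r^{-p}\,\dr$. Such a mean value is non-decreasing in $k$.
\end{proof}

We now prove the only energy estimate of the paper. It involves the functions
\[
w_k:=\Big(\ln\frac kv\Big)_+.
\]

\begin{proposition}\label{Prop:energy}
Let $k\in(0,1]$ and $-1<t_1<t_2\le0$. For every Lipschitz function
$\zeta\colon\overline{\mathcal Q}\to[0,1]$ that vanishes on
$\partial B_3\times[-1,0]$,
\begin{equation}\label{Eq:energy}
\begin{aligned}
\theta(k)\int_{B_3}\zeta^pg_k(v)\,\dx\bigg|_{t_1}^{t_2}
&+\frac{C_o}2\int_{t_1}^{t_2}\!\!\int_{B_3}\zeta^p|Dw_k|^p\,\dx\dt\\
&\le\gm\int_{t_1}^{t_2}\!\!\int_{B_3}
\big[|D\zeta|^p+\theta(k)|\partial_t\zeta|\big]\chi_{\{v<k\}}\,\dx\dt.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi(s):=\frac1{p-1}(s^{1-p}-k^{1-p})_+$. For $r,s,\bar s\in(0,1]$ we have
\[
\big(b(r)-b(s)\big)_+-\big(b(r)-b(\bar s)\big)_+
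\le\big(b(\bar s)-b(s)\big)\chi_{\{r>s\}}.
\]
Integration against $r^{-p}\,\dr$ over $(0,k)$ yields
\begin{equation}\label{Eq:convex}
G_k(s)-G_k(\bar s)\le\phi(s)\big(b(\bar s)-b(s)\big).
\end{equation}
Put $\varphi:=\zeta^p\phi(v)$. Since $v$ is bounded away from zero, $\varphi$ is
bounded and belongs to $L^p(-1,0;W^{1,p}_o(B_3))$. Let $0<h<1+t_1$. For a.e.\
$t\in(t_1,t_2)$, use the frozen function $\varphi(\cdot,t)$ in
\eqref{Eq:normalized} on the interval $[t-h,t]$. Together with
\eqref{Eq:convex}, this shows that
\[
\int_{B_3}\zeta^p(x,t)\,\frac{G_k(v(x,t))-G_k(v(x,t-h))}{h}\,\dx
\le\int_{B_3}\mathbf a_h(x,t)\cdot D\varphi(x,t)\,\dx,
\]
where $\mathbf a_h(x,t):=\frac1h\int_{t-h}^t\mathbf a(x,\tau)\,\mathrm d\tau$.
Integrate over $(t_1,t_2)$, move the difference quotient onto $\zeta^p$, and let
$h\downarrow0$. As $G_k(v)\in C([-1,0];L^1(B_3))$ and $\mathbf a_h\to\mathbf a$
in $L^{\frac p{p-1}}$, we obtain
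\[
\int_{B_3}\zeta^pG_k(v)\,\dx\bigg|_{t_1}^{t_2}
\le\int_{t_1}^{t_2}\!\!\int_{B_3}
\big[\mathbf a\cdot D\varphi+G_k(v)\,\partial_t\zeta^p\big]\,\dx\dt.
\]
The integrand on the right vanishes a.e.\ on $\{v\ge k\}$. On $\{v<k\}$ we have
$G_k(v)\le\theta(k)$, $\phi'(v)=-v^{-p}$ and $|Dw_k|=|Dv|/v$. Hence, by Young's
inequality,
\[
\mathbf a\cdot D\varphi
\le-C_o\zeta^p|Dw_k|^p+\frac{pC_1}{p-1}\big(\zeta|Dw_k|\big)^{p-1}|D\zeta|
\le-\frac{C_o}2\zeta^p|Dw_k|^p+\gm|D\zeta|^p,
\]
and \eqref{Eq:energy} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary Tools}\label{S:tools}

We recall two standard inequalities. If $w\in W^{1,p}(B_2)$ vanishes on a set of
measure at least $\alpha>0$, then Poincar\'e's inequality gives
\begin{equation}\label{Eq:Poincare}
\int_{B_2}|w|^p\,\dx\le\frac{C(N,p)}{\alpha}\int_{B_2}|Dw|^p\,\dx.
\end{equation}
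If $\kappa\ge1$ and
$f\in L^\infty(-1,0;L^\kappa(B_3))\cap L^p(-1,0;W^{1,p}_o(B_3))$, then the
Sobolev embedding \cite[Chapter~I, Proposition~3.1]{DB} states that
\begin{equation}\label{Eq:Sobolev}
\iint_{\mathcal Q}|f|^{p\frac{N+\kappa}N}\dx\dt
\le C(N,p,\kappa)\iint_{\mathcal Q}|Df|^p\,\dx\dt\,
\bigg(\essup_{-1<t<0}\int_{B_3}|f|^\kappa\,\dx\bigg)^{\frac pN}.
\end{equation}

The first lemma turns small density into a pointwise bound.

\begin{lemma}\label{Lm:DG}
There is $\nu\in(0,1)$, depending only on the data, with the following property.
If $k\in(0,1]$, $\theta(k)<1$ and
\[
\big|\{v<k\}\cap\big(B_2\times(-\theta(k),0]\big)\big|\le\nu\,\theta(k),
\]
then $v\ge\frac12k$ a.e.\ in $B_1\times(-\frac12\theta(k),0]$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(k)$. For $n\ge0$ let $r_n:=1+2^{-n}$ and
\[
k_n:=\tfrac12r_nk,\qquad
Q_n:=B_{r_n}\times\big(-\tfrac12r_n\theta,0\big],\qquad
Y_n:=\theta^{-1}\big|\{v<k_n\}\cap Q_n\big|.
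\]
Take a cutoff function $\zeta$ that equals $1$ in $Q_{n+1}$ and $0$ in
$\mathcal Q\setminus Q_n$, with $|D\zeta|+\theta|\partial_t\zeta|\le\gm2^n$. Put
$f:=\zeta(1-v/k_n)_+$. By \eqref{Eq:g-bounds}, and because $q+2>p$,
\[
f^{q+2}\le\gm\zeta^pg_{k_n}(v),\qquad
|Df|\le\zeta|Dw_{k_n}|+|D\zeta|\chi_{\{v<k_n\}}.
\]
Moreover, $\gm^{-1}\theta\le\theta(k_n)\le\theta$ by \eqref{Eq:theta}. Thus
\eqref{Eq:energy}, with level $k_n$, $t_1=-\theta$ and arbitrary $t_2$, gives
\[
\theta\essup_{-1<t<0}\int_{B_3}f^{q+2}\,\dx+\iint_{\mathcal Q}|Df|^p\,\dx\dt
\le\gm4^n\theta Y_n.
\]
On $\{v<k_{n+1}\}\cap Q_{n+1}$ we have $f\ge2^{-n-2}$. Hence
\eqref{Eq:Sobolev} with $\kappa=q+2$ yields
\[
Y_{n+1}\le L^{n+1}Y_n^{1+\frac pN}
\]
for some $L>1$ depending only on the data. Let $\nu:=L^{-N/p-N^2/p^2}$. By
induction, $Y_0\le\nu$ implies $Y_n\le\nu L^{-nN/p}$. So $Y_n\to0$, which is the
assertion.
\end{proof}

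The second lemma carries measure information a short way back in time. We fix
once and for all a non-negative $\psi\in C^\infty_o(B_2)$ with
$\int_{B_2}\psi\,\dx=1$.

\begin{lemma}\label{Lm:mass}
There are $\alpha,\eps_o\in(0,\frac12)$, depending only on the data, such that
\begin{equation}\label{Eq:half}
\int_{B_2}b\big(v(x,0)\big)\psi(x)\,\dx\ge\tfrac12
\end{equation}
implies $|\{v(\cdot,t)\ge\eps_o\}\cap B_2|\ge\alpha$ for all $t\in[-\eps_o,0]$.
\end{lemma}

\begin{proof}
Use \eqref{Eq:energy} with $k=1$ and $\zeta=\min\{1,3-|x|\}$. Since
$|Dv|\le|Dw_1|$, the integral of $|Dv|^p$ over $B_2\times(-\frac12,0)$ is at most
$\gm$. For $t\in[-\eps_o,0]$, equation \eqref{Eq:normalized} with
$\varphi=\psi$ and H\"older's inequality now give
\begin{align*}
\tfrac12&\le\int_{B_2}b\big(v(x,t)\big)\psi(x)\,\dx
+\gm\int_t^0\!\!\int_{B_2}|Dv|^{p-1}\,\dx\mathrm d\tau\\
&\le b(\eps_o)+\gm\big|\{v(\cdot,t)\ge\eps_o\}\cap B_2\big|+\gm\eps_o^{1/p}.
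\end{align*}
By \eqref{Eq:b}, $b(\eps_o)\le\Lambda\eps_o^m$. It remains to choose $\eps_o$ so
that $\Lambda\eps_o^m+\gm\eps_o^{1/p}\le\frac14$.
\end{proof}

The third lemma is the heart of the proof. It selects a level whose energy is
controlled on the matching time interval. It is essential that the constant
$\gm$ in \eqref{Eq:level} does not depend on $\eps$.

\begin{lemma}\label{Lm:level}
Let $\eps\in(0,1)$ satisfy $\theta(\eps)<1$, and put $\theta_j:=\theta(\eps^j)$
and $j_*:=\lceil\Lambda|B_3|\eps^{-q-1}\rceil$. Then for some
$j\in\{1,\dots,j_*\}$,
\begin{equation}\label{Eq:level}
\mathcal E_j:=\int_{-\theta_{j+1}}^{-\theta_{j+2}}\!\!\int_{B_2}
|Dw_{\eps^j}|^p\,\dx\dt\le\gm\,\theta_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
With $\zeta=\min\{1,3-|x|\}$ define
\[
y_j:=\int_{B_3}\zeta^p\,g_{\eps^j}\big(v(x,-\theta_{j+1})\big)\,\dx
\in\big[0,|B_3|\big].
\]
Apply \eqref{Eq:energy} with $k=\eps^j$, $t_1=-\theta_{j+1}$ and
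$t_2=-\theta_{j+2}$. By the monotonicity \eqref{Eq:monotone}, the integral of
$\zeta^pg_{\eps^j}(v)$ at time $t_2$ is at least $y_{j+1}$. Therefore
\[
\theta_j(y_{j+1}-y_j)+\tfrac12C_o\mathcal E_j\le\gamma_o\theta_{j+1},
\]
where $\gamma_o$ depends only on the data. Suppose that
$\frac12C_o\mathcal E_j>(\gamma_o+1)\theta_{j+1}$ for every
$j\in\{1,\dots,j_*\}$. Then, by \eqref{Eq:theta},
\[
|B_3|\ge\sum_{j=1}^{j_*}(y_j-y_{j+1})
>\sum_{j=1}^{j_*}\frac{\theta_{j+1}}{\theta_j}
\ge j_*\Lambda^{-1}\eps^{q+1}\ge|B_3|,
\]
a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Thm:main}}

\subsection{Reduction of oscillation}
The three lemmas combine as follows.

\begin{proposition}\label{Prop:reduction}
There is $\eta\in(0,\frac12)$, depending only on the data, such that every
normalized solution satisfies either $v\ge2\eta$ a.e.\ in
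$B_1\times(-\eta,0]$, or $v\le1-2\eta$ a.e.\ in $B_1\times(-\eta,0]$.
\end{proposition}

\begin{proof}
Either $(v,b)$ or its reflection satisfies \eqref{Eq:half}. So we may assume
\eqref{Eq:half} and prove the lower bound. Let $\eps\le\eps_o$ be small enough
to ensure $\theta(\eps)\le\eps_o$. By Lemma~\ref{Lm:g}, this is a restriction in
terms of the data only. Let $j\le j_*$ be given by Lemma~\ref{Lm:level}.

By Lemma~\ref{Lm:mass}, for each $t\in(-\theta_{j+1},0]$ the function
$w_{\eps^j}(\cdot,t)$ vanishes on a subset of $B_2$ of measure at least
$\alpha$. On the other hand, $w_{\eps^j}>|\ln\eps|$ wherever $v<\eps^{j+1}$. We
apply \eqref{Eq:Poincare} for $-\theta_{j+1}<t<-\theta_{j+2}$, and bound the
measure of the remaining time slices by $|B_2|$. In view of \eqref{Eq:level}
and \eqref{Eq:theta}, this gives
\begin{align*}
\big|\{v<\eps^{j+1}\}\cap\big(B_2\times(-\theta_{j+1},0]\big)\big|
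&\le\frac{\gm\,\mathcal E_j}{|\ln\eps|^p}+|B_2|\,\theta_{j+2}\\
&\le\gm\Big(\frac1{|\ln\eps|^p}+\eps^\sigma\Big)\theta_{j+1}.
\end{align*}
Fix $\eps$, in terms of the data, so that the last expression is at most
$\nu\theta_{j+1}$. This also fixes $j_*$. Lemma~\ref{Lm:DG} with $k=\eps^{j+1}$
yields
\[
v\ge\tfrac12\eps^{j+1}\quad\text{a.e.\ in }
B_1\times\big(-\tfrac12\theta_{j+1},0\big].
\]
Since $j\le j_*$ and $\theta_{j+1}\ge\gm^{-1}\eps^{(j+1)(q+1)}$, the claim holds
with $\eta=\gm^{-1}\eps^{(j_*+1)(q+1)}$ for a sufficiently large $\gm$.
\end{proof}

\subsection{Intrinsic scaling}
Let $u$ be as in Theorem~\ref{Thm:main}, with $M>0$, and fix
$(x_o,t_o)\in\mathcal K$. For an open interval $I$ and $\varrho>0$ set
\[
\Theta(I):=\frac{\ell(I)}{|I|^{p-1}},\qquad
Q(I,\varrho):=B_{3\varrho}(x_o)\times\big(t_o-\Theta(I)\varrho^p,t_o\big].
\]
Call $(I,\varrho)$ \emph{admissible} if the closure of $Q(I,\varrho)$ lies in
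$E_T$ and, a.e.\ in $Q(I,\varrho)$, the values of $u$ belong to a compact subset
of $I$.

Suppose that $(I,\varrho)$ is admissible, with $I=(\mu,\mu+\omega)$, and define
\[
v(x,t):=\frac{u\big(x_o+\varrho x,\,t_o+\Theta(I)\varrho^pt\big)-\mu}{\omega},
\qquad
b(s):=\frac{(\boldsymbol{\mu+\omega s})^q-\boldsymbol{\mu}^q}{\ell(I)}.
\]
Then $(v,b)$ is a normalized solution. Indeed, \eqref{Eq:b} is
Lemma~\ref{Lm:algebra}. The change of variables turns \eqref{Eq:weak} into
\eqref{Eq:normalized} with $\mathbf a=(\varrho/\omega)^{p-1}\mathbf A$, where
$\mathbf A$ is evaluated along $u$. Since $Dv=(\varrho/\omega)Du$, the bounds on
$\mathbf a$ follow from \eqref{Eq:structure}.

Let $I'$ be the interval $(\mu+\eta\omega,\mu+\omega)$ in the first case of
Proposition~\ref{Prop:reduction}, and $(\mu,\mu+\omega-\eta\omega)$ in the
second. Then $|I'|=(1-\eta)|I|$, and the values of $u$ belong to a compact
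subset of $I'$ a.e.\ in
\begin{equation}\label{Eq:small}
B_\varrho(x_o)\times\big(t_o-\eta\Theta(I)\varrho^p,t_o\big].
\end{equation}
From $I'\subset I$, $\eta<\frac12$ and Lemma~\ref{Lm:algebra} we obtain
\begin{equation}\label{Eq:Theta}
c\,\Theta(I)\le\Theta(I')\le2\,\Theta(I),\qquad c:=2^{-q-1}\Lambda^{-1}.
\end{equation}
By the upper bound, $Q(I',\frac13\eta\varrho)$ is contained in the cylinder
\eqref{Eq:small}. Consequently, \emph{the pair $(I',\frac13\eta\varrho)$ is
again admissible.}

\subsection{The final argument}
Let $d:=\dist(\mathcal K;\Gamma)$, so that $B_d(x_o)\subset E$ and
$t_o\ge M^{q+1-p}d^p$. Put $I_0:=(-2M,2M)$ and $\varrho_0:=2^{-q-2}d$. Since
$\Theta(I_0)=2^{q+3-2p}M^{q+1-p}$, we have
\[
M^{q+1-p}\le\Theta(I_0)\le2^{q+1}M^{q+1-p},
\]
and $(I_0,\varrho_0)$ is admissible. By induction and \eqref{Eq:Theta}, there
are admissible pairs $(I_n,\varrho_n)$ with
\[
|I_n|=4M(1-\eta)^n,\qquad
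\varrho_n=\big(\tfrac13\eta\big)^n\varrho_0,\qquad
\Theta(I_n)\ge c^nM^{q+1-p}.
\]
Set $\lambda:=\frac13\eta c^{1/p}$ and $\beta:=\ln(1-\eta)/\ln\lambda\in(0,1)$.
The cylinder
\[
\mathcal C_r(x_o,t_o):=B_r(x_o)\times\big(t_o-M^{q+1-p}r^p,t_o\big]
\]
is contained in $Q(I_n,\varrho_n)$ whenever $r\le\lambda^n\varrho_0$. Given
$r\in(0,\varrho_0]$, choose $n$ with
$\lambda^{n+1}<r/\varrho_0\le\lambda^n$. Then
\begin{equation}\label{Eq:decay}
\essosc_{\mathcal C_r(x_o,t_o)}u\le4M(1-\eta)^n
\le8M\Big(\frac r{\varrho_0}\Big)^\beta.
\end{equation}

As $\mathcal K$ is arbitrary, \eqref{Eq:decay} shows that the mean values of $u$
over $\mathcal C_r(x_o,t_o)$ converge as $r\downarrow0$ at every point of
$E_T$. By Lebesgue's differentiation theorem the limit equals $u$ almost
everywhere, and we take it as the representative of $u$.

Let $(x_1,t_1)$ and $(x_2,t_2)$ be distinct points of $\mathcal K$ with
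$t_1\le t_2$, and put
\[
r:=|x_1-x_2|+M^{\frac{p-q-1}p}|t_1-t_2|^{\frac1p}.
\]
Then $\mathcal C_r(x_1,t_1)\subset\mathcal C_{2r}(x_2,t_2)$. If
$2r\le\varrho_0$, it follows from \eqref{Eq:decay} that
\[
|u(x_1,t_1)-u(x_2,t_2)|\le8M\Big(\frac{2r}{\varrho_0}\Big)^\beta
\le2^{q+6}M\Big(\frac rd\Big)^\beta.
\]
If $2r>\varrho_0$, the same inequality holds because $|u|\le M$. This proves
Theorem~\ref{Thm:main}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AL}
H.~W.~Alt and S.~Luckhaus,
\emph{Quasilinear elliptic-parabolic differential equations},
Math. Z. \textbf{183} (1983), 311--341.

\bibitem{BDL}
V.~B\"ogelein, F.~Duzaar and N.~Liao,
\emph{On the H\"older regularity of signed solutions to a doubly nonlinear
equation}, J. Funct. Anal. \textbf{281} (2021), 109173.

\bibitem{BDLS}
V.~B\"ogelein, F.~Duzaar, N.~Liao and L.~Sch\"atzler,
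\emph{On the H\"older regularity of signed solutions to a doubly nonlinear
equation. Part II}, Rev. Mat. Iberoam. \textbf{39} (2023), 1005--1037.

\bibitem{CHKL}
F.~M.~Cassanello, E.~Henriques, L.~Kurki Sch\"atzler and N.~Liao,
\emph{Critical regularity for doubly nonlinear equations},
arXiv:2612.12355 (2026).

\bibitem{CD}
Y.~Z.~Chen and E.~DiBenedetto,
\emph{H\"older estimates of solutions of singular parabolic equations with
measurable coefficients},
Arch. Rational Mech. Anal. \textbf{118} (1992), 257--271.

\bibitem{CV}
S.~Ciani and V.~Vespri,
\emph{A new short proof of regularity for local weak solutions for a certain
class of singular parabolic equations},
Rend. Mat. Appl. (7) \textbf{41} (2020), 251--264.

\bibitem{DB}
E.~DiBenedetto,
\emph{Degenerate Parabolic Equations},
Universitext, Springer, New York, 1993.

\bibitem{DGV10}
E.~DiBenedetto, U.~Gianazza and V.~Vespri,
\emph{A new approach to the expansion of positivity set of non-negative
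solutions to certain singular parabolic partial differential equations},
Proc. Amer. Math. Soc. \textbf{138} (2010), 3521--3529.

\bibitem{DGV}
E.~DiBenedetto, U.~Gianazza and V.~Vespri,
\emph{Harnack's Inequality for Degenerate and Singular Parabolic Equations},
Springer Monographs in Mathematics, Springer, New York, 2012.

\bibitem{LS}
N.~Liao and L.~Sch\"atzler,
\emph{On the H\"older regularity of signed solutions to a doubly nonlinear
equation. Part III}, arXiv:2108.03878 (2021).

\bibitem{Mo}
J.~Moser,
\emph{A Harnack inequality for parabolic differential equations},
Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{Sk}
I.~I.~Skrypnik,
\emph{On the H\"older continuity of signed solutions to doubly nonlinear
parabolic equations in the mixed degenerate/singular cases},
arXiv:2602.14800 (2026).

\bibitem{Tr}
N.~S.~Trudinger,
\emph{Pointwise estimates and quasilinear parabolic equations},
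Comm. Pure Appl. Math. \textbf{21} (1968), 205--226.

\bibitem{VV}
V.~Vespri and M.~Vestberg,
\emph{An extensive study of the regularity of solutions to doubly singular
equations}, Adv. Calc. Var., doi:10.1515/acv-2019-0102.

\end{thebibliography}

\end{document}
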